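\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{The large deviations of the random minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

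\begin{abstract}
We determine the large deviations of the weight of the minimum spanning tree of the complete graph with independent uniform or exponential edge weights. This weight converges to $\zeta(3)$ by a theorem of Frieze, and both of its tails are known to be exponentially small in the number of vertices. We compute the rate function. It is strictly convex, and its Legendre transform is obtained by solving one ordinary differential equation. We also prove a large deviation principle, with an explicit rate function, for the empirical distribution of the edge weights in the tree, or equivalently for the trajectory of the number of components of the Erd\H{o}s--R\'enyi process. The proofs build on the approach of Corujo, Lemaire and Limic to the fluctuations of the giant component, which uses simultaneous breadth-first walks. Here Sanov's theorem takes the place of Donsker's.
\end{abstract}

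\section{Introduction and main results}

Give the edges of the complete graph $K_n$ independent positive weights with distribution function $F$, and let $W_n$ be the least total weight of a spanning tree. We assume throughout that
\begin{equation}\label{eq:F}
\lim_{w\downarrow 0}F(w)/w=1\qquad\text{and}\qquad F(w)\ge 1-\e^{-w}\ \text{ for all } w\ge0 .
\end{equation}
This covers the two classical cases, the uniform law on $[0,1]$ and the exponential law of mean $1$.

Kruskal's algorithm links $W_n$ to the Erd\H{o}s--R\'enyi process. Attach to the edges independent exponential \emph{labels} $t_e$ of mean $n$, and let $\cG_n(t)$ be the graph of the edges with label at most $t$. Let $T_1<\dots<T_{n-1}$ be the times at which two components of $\cG_n$ merge. We may take the weight of $e$ to be $F^{-1}(1-\e^{-t_e/n})$, and then the edges which cause the mergers form a minimum spanning tree. By \eqref{eq:F}, for every fixed $A>0$,
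\begin{equation}\label{eq:sandwich}
\sum_{j}(T_j\wedge A)-o(n)\le nW_n\le\sum_j T_j ,
\end{equation}
where the term $o(n)$ is deterministic. We write
\[
\nu_n=\frac1{n-1}\sum_{j=1}^{n-1}\delta_{T_j}.
\]
The graph $\cG_n(t)$ has $1+(n-1)\nu_n((t,\infty))$ components, so $\nu_n$ records the number of components at all times.

\subsection{The typical weight}
Frieze \cite{Frieze} proved that $W_n$ converges in probability to $\zeta(3)$, and Steele \cite{Steele} weakened the assumptions on $F$. Janson \cite{Janson} showed for uniform weights that $\sqrt n\,(W_n-\zeta(3))$ is asymptotically normal. The limiting variance is $6\zeta(4)-4\zeta(3)$, see \cite{JW}. Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS} expanded the mean up to the order $n^{-4/3}$.

\subsection{Rare events}
Less is known about deviations of order one. The upper bounds in the next statement are due to McDiarmid \cite{McDiarmid}. Flaxman \cite{Flaxman} completed it with a lower bound for the lower tail.

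\begin{thm}[\cite{McDiarmid,Flaxman}]
For uniform weights and every sufficiently small fixed $\varepsilon>0$,
\[
\log\PP(W_n\ge\zeta(3)+\varepsilon)=-\Theta(n)\qquad\text{and}\qquad \log\PP(W_n\le\zeta(3)-\varepsilon)=-\Theta(n).
\]
\end{thm}

To our knowledge, the constant in the exponent has not been determined for either tail.

For the graph $\cG_n(t)$ at a \emph{fixed} time, explicit rate functions are available. O'Connell \cite{OConnell} treated the largest component. Bollob\'as, Grimmett and Janson \cite{BGJ} and Puhalskii \cite{Puhalskii} treated the number of components, the latter by means of an exploration process. Andreis, K\"onig and Patterson \cite{AKP} treated all the component sizes jointly. These results do not give the tails of $W_n$, which depends on all times at once. There are also large deviation principles for the empirical neighbourhood distribution of sparse graphs, due to Bordenave and Caputo \cite{BC}, and versions for marked graphs such as \cite{BOPR}. For truncated weights, they can be used to show by contraction that a rate exists. That rate is an infimum over laws of marked trees, and we are not aware of any evaluation of it.

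\subsection{Motivation and main results}
The simultaneous breadth-first walks of Limic \cite{Limic} encode the component sizes of $\cG_n(t)$, for all $t$, by a single sample of $n$ exponential variables. Corujo, Lemaire and Limic \cite{CLL} observed that one limit theorem for the empirical measure of this sample therefore yields a limit theorem for the whole graph process. In this way they deduced functional central limit theorems for the giant component from theorems of Donsker type. We apply their idea at the scale of large deviations.

\begin{theorem}[The total weight]\label{thm:weight}
For every $\theta<1/2$ there is a unique $y\in C^1[0,1)\cap C^2(0,1)$, with $m+\theta y(m)>0$ on $(0,1)$, such that
\begin{equation}\label{eq:ode}
y''=\frac{m\,(y')^2}{m+\theta y},\qquad y(0)=0,\qquad y'(0)>0,\qquad 1+\theta y'(0)>0,
\end{equation}
and $y'(m)\to\infty$ as $m\uparrow1$. Under \eqref{eq:F},
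\begin{equation}\label{eq:Lambda}
\lim_{n\to\infty}\frac1n\log\EE\,\e^{\theta nW_n}
=\Lambda(\theta)=\int_0^1\Big[\log y'(m)-\frac m\theta\log\Big(1+\frac{\theta y(m)}m\Big)\Big]\dd m ,
\end{equation}
where the second term is read as $y(m)$ if $\theta=0$. The sequence $(W_n)$ satisfies the large deviation principle with speed $n$ and rate function
\[
I(x)=\sup_{\theta<1/2}\{\theta x-\Lambda(\theta)\}.
\]
This function is finite and strictly convex on $(0,\infty)$, infinite elsewhere, and vanishes only at $\zeta(3)$. Moreover,
\begin{equation}\label{eq:ends}
I(x)=\log\frac1x-1+o(1)\quad(x\downarrow0),\qquad
I(x)=\frac x2-\frac12-\log2+o(1)\quad(x\to\infty).
\end{equation}
\end{theorem}

In particular $\PP(W_n\ge x)=\e^{-nI(x)+o(n)}$ for $x>\zeta(3)$, and $\PP(W_n\le x)=\e^{-nI(x)+o(n)}$ for $0<x<\zeta(3)$.

Theorem \ref{thm:weight} is deduced from a functional result. Let $\cP$ be the compact space of probability measures on $[0,\infty]$ with the weak topology. For $\nu\in\cP$ write $\kappa(t)=\nu([0,t])$. Let $g:[0,\infty)\to[0,1]$ be non-decreasing and right-continuous. One should think of $g(t)$ as the proportion of vertices in the giant component at time $t$. Put
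\[
\cH(g)=\frac12\int_0^\infty\big(1-g(t)^2\big)\dd t .
\]
If $\nu$ has a density $\kappa'$ and a finite mean, and if $g\le\kappa$, define
\[
R(\nu,g)=\int_0^1\ \sup_{t:\,\kappa(t)<z}\frac{g(t)\,(z-\kappa(t))}{z-g(t)}\ \frac{\mathrm dz}z,
\qquad
\cI(\nu,g)=\int_0^\infty\kappa'\log\kappa'\dd t+\cH(g)+R(\nu,g).
\]
In all other cases set $\cI(\nu,g)=\infty$.

\begin{theorem}[The edge weights]\label{thm:measure}
The sequence $(\nu_n)$ satisfies the large deviation principle in $\cP$ with speed $n$ and good rate function $\cI(\nu)=\inf_g\cI(\nu,g)$.
\end{theorem}

\begin{remark}
The slope $1/2$ in \eqref{eq:ends} is the cost of delaying the whole graph process, since $\cG_n(t)$ has no edges with probability $\e^{-(n-1)t/2}$. Some assumption on the tail of $F$ is needed in Theorem \ref{thm:weight}. Indeed, all the edges at a given vertex have weight larger than $w$ with probability $(1-F(w))^{n-1}$.
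\end{remark}

Two obstacles prevent a direct use of Sanov's theorem. First, $\nu_n$ is determined by the \emph{small} components, which the empirical measure of the sample does not see in the weak topology. In Section \ref{sec:walks} we show that an exponential tilt of $\nu_n$ amounts to a deterministic time change, after which only the large components matter. Second, component sizes are not continuous functions of the empirical measure, and several giant components can coexist at an exponential cost. In Section \ref{sec:measure} we deal with this by using one-sided constraints and a rearrangement, and we prove Theorem \ref{thm:measure}. Theorem \ref{thm:weight} is proved in Section \ref{sec:weight}.

\subsection{Conclusions and perspectives}
For $\theta=0$ the solution of \eqref{eq:ode} is $y(m)=-\log(1-m)$, and $c(m)=y(m)/m$ is the time at which the giant component typically reaches size $mn$. A formal expansion of \eqref{eq:Lambda} around this solution gives
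\[
\Lambda''(0)=\int_0^1\Big(\frac1{1-m}\int_m^1c(u)\dd u\Big)^2\dd m-4\zeta(3)\approx1.69,
\]
which agrees numerically with Janson's variance. We neither justify nor use this expansion.

Our proof suggests that, conditionally on $W_n$ being close to $\Lambda'(\theta)$, the giant component reaches size $mn$ at time $\theta^{-1}\log(1+\theta y(m)/m)$. We do not prove this conditional statement. It would also be natural to extend Theorem \ref{thm:measure} to the joint trajectory of all the component sizes, which would give a dynamic version of \cite{AKP}.

\section{The simultaneous breadth-first walks and the tree measure}\label{sec:walks}

A \emph{labelled tree} is a spanning tree of $K_n$ with a positive label on each edge. Its labels in increasing order are denoted by $T_1,\dots,T_{n-1}$, and their empirical measure by $\nu_n$. Its \emph{components at time $t$} are those of the forest of edges with label at most $t$. Summing over these components $\mathcal C$, we set
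\[
Q_n(t)=\sum_{\mathcal C}\Big(\frac{|\mathcal C|}n\Big)^2,\qquad H_n=\frac n2\int_0^\infty(1-Q_n(t))\dd t .
\]
The function $Q_n$ is non-decreasing. For the minimum spanning tree, the components at time $t$ are those of $\cG_n(t)$.

Let $\MM_n$ be the infinite measure on labelled trees under which the tree is chosen according to counting measure, and each of its labels according to $n^{-1}\Leb$. We call it the \emph{tree measure}. A discrete comparison between Kruskal's algorithm and the counting measure on trees with ordered edges is studied by Addario-Berry \cite{AB}.

In Kruskal's algorithm each edge between two different components is added at rate $1/n$, so the total jump rate is $n(1-Q_n(t))/2$. The formula for the density of a trajectory of a Markov chain shows that the law $\PP$ of the labelled minimum spanning tree is
\begin{equation}\label{eq:density}
\mathrm d\PP=\e^{-H_n}\dd\MM_n .
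\end{equation}

For a continuous function $f$ on $[0,\infty)$ let
\[
\tau_f(t)=\int_0^t\e^{f(s)}\dd s .
\]
Changing variables in each label gives the following property.
\begin{equation}\label{eq:timechange}
\parbox{0.85\textwidth}{\emph{Applying $\tau_f$ to all the labels sends the measure $\e^{\sum_jf(T_j)}\dd\MM_n$ to the restriction of $\MM_n$ to the trees whose labels are smaller than $\tau_f(\infty)$.}}
\end{equation}

We now recall the encoding, which goes back to the breadth-first walk of Aldous \cite{Aldous}; see also Martin and R\'ath \cite{MR}. Let $E_1,\dots,E_n$ be independent exponential variables of mean $1$, and let
\[
Z^t(s)=\frac1n\sum_{i=1}^n\mathbf 1_{\{E_i\le ts\}}-s,\qquad s\ge0,\ t>0 .
\]
By \cite[Proposition 5]{Limic}, in the normalization of \cite[Section 3.1]{CLL}, the ordered lengths of the excursions of $Z^t$ above its past infimum have the same law, \emph{as a process in $t$}, as the ordered component sizes of $\cG_n(t)$ divided by $n$.

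Sort the sample and subtract its minimum, to obtain points $0=\xi_0<\xi_1<\dots<\xi_{n-1}$. The excursions of $Z^t$ divide these points into \emph{blocks} of consecutive points. A block which starts at $\xi_i$ contains $\xi_j$, for $j>i$, if and only if
\begin{equation}\label{eq:block}
\xi_k-\xi_i\le t\,(k-i)/n\qquad\text{for all } i<k\le j .
\end{equation}
A block of $k$ points corresponds to an excursion of length $k/n$. By \eqref{eq:block}, it lies in an interval of length at most $t(k-1)/n$.

\begin{lemma}[Encoding of the tree measure]\label{lem:encoding}
Let $\cE$ be a condition on the ordered component sizes at finitely many times. Then
\[
\MM_n(\cE)=(n-1)!\,\Leb\{0<\xi_1<\dots<\xi_{n-1}:\ \text{the block sizes satisfy }\cE\}.
\]
\end{lemma}

\begin{proof}
Divide all the labels and all the $E_i$ by $\eta>0$. This changes time in the same way in both models, so the identity in law persists. By \eqref{eq:density}, the labelled tree now has density $\eta^{n-1}\e^{-\eta H_n}$ with respect to $\MM_n$. By the lack of memory, $(\xi_1,\dots,\xi_{n-1})$ has density $(n-1)!\,\eta^{n-1}\e^{-\eta\sum_j\xi_j}$. Equate the two probabilities of $\cE$, divide by $\eta^{n-1}$, and let $\eta\downarrow0$ using monotone convergence.
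\end{proof}

We also need a rough control of the late mergers. Let $N_A=\#\{j:T_j>A\}$, and let $\mathcal F_A$ be the $\sigma$-field generated by the graph process up to time $A$.

\begin{lemma}[Late mergers]\label{lem:late}
For $A>0$, $\delta>0$ and $0\le\theta<1/2$,
\begin{itemize}
\item[(i)] $\PP(N_A>\delta(n-1))\le2^n\e^{-A\delta(n-1)/2}$;
\item[(ii)] $\PP(T_{n-1}\le A+1\mid\mathcal F_A)\ge\e^{-N_A}$;
\item[(iii)] $\EE\big[\e^{\theta\sum_j(T_j-A)^+}\mid\mathcal F_A\big]\le(1-2\theta)^{-N_A}$.
\end{itemize}
\end{lemma}

\begin{proof}
When $k$ mergers remain, every component has at most $n-k$ vertices. Hence $Q_n\le1-k/n$, and the jump rate is at least $k/2$. Given $\mathcal F_A$, the positive values of $T_j-A$ are therefore jointly dominated by the order statistics of $N_A$ independent exponential variables of rate $1/2$. This gives (iii), and also (ii) because $1-\e^{-1/2}\ge\e^{-1}$. The same comparison at time $0$ bounds $N_A$ by a binomial variable with parameters $n-1$ and $\e^{-A/2}$, which gives (i).
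\end{proof}

\section{The edge weights}\label{sec:measure}

We first study the tree measure restricted to an event on which $Q_n$ stays above a given step function. We then recover $\PP$ from \eqref{eq:density} by optimizing over the step function.

\subsection{The volume of a staircase event}

A \emph{staircase} is a non-decreasing right-continuous step function $g$ on $[0,\infty)$, with finitely many jumps, which equals $0$ near the origin and $1$ eventually. We denote its jump times by $t_1<\dots<t_K$ and put $t_0=0$ and $m_i=g(t_i)$. Thus $0=m_0<m_1<\dots<m_K=1$. Let
\[
\cE_g=\{Q_n(t_i)\ge m_i^2\text{ for all }i\}=\{Q_n\ge g^2\text{ on }[0,\infty)\}.
\]
We write $\Delta m_i=m_i-m_{i-1}$, and similarly for other sequences. For $s\in(0,\infty)^K$ define
\begin{equation}\label{eq:V}
V_m(s)=\max\Big\{\sum_{i=1}^K\Delta m_i\log\frac{\Delta y_i}{\Delta m_i}\ :\ 0=y_0<y_1<\dots<y_K,\ \ y_i\le m_is_i\text{ for }1\le i\le K\Big\}.
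\end{equation}
The next lemma is routine convex duality, and its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:dual}
The maximum in \eqref{eq:V} is attained at a point whose slopes $\Delta y_i/\Delta m_i$ are non-decreasing in $i$. The function $V_m$ is differentiable, and
\begin{equation}\label{eq:dual}
V_m(s)=\min_{p_1\ge\dots\ge p_K>p_{K+1}=0}\Big\{\sum_{i=1}^K(p_i-p_{i+1})m_is_i-\sum_{i=1}^K\Delta m_i\log p_i-1\Big\}.
\end{equation}
\end{lemma}

The following estimate is the heart of the proof. The constraints at the $K$ different times become constraints on one empirical measure.

\begin{proposition}\label{prop:volume}
For every staircase $g$, we have $\displaystyle\lim_{n\to\infty}\frac1n\log\MM_n(\cE_g)=V_m(t_1,\dots,t_K)$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:encoding} for both bounds, and write $V=V_m(t_1,\dots,t_K)$.

\emph{Lower bound.} Let $Y$ be the piecewise linear function with $Y(m_i)=y_i$, where $(y_i)$ is the maximizer from Lemma \ref{lem:dual}. Let $a_1\le\dots\le a_K$ be its slopes. By convexity, $Y(m)\le t_im$ for $m\le m_i$.

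Divide the gaps $\xi_j-\xi_{j-1}$, $1\le j\le n-1$, into $K$ groups, placing the $j$th gap in group $i$ if $m_{i-1}\le(j-1)/n<m_i$. Group $i$ has $\ell_i=n\Delta m_i+O(1)$ elements. Require that, for each $i$, every initial segment of group $i$ has average at most $a_i/n$. By convexity this implies $\xi_j\le Y(j/n)$ for all $j$, and hence $\xi_j\le t_ij/n$ for $j\le m_in$. By \eqref{eq:block}, the first block at time $t_i$ has at least $m_in$ points. So $\cE_g$ holds.

By the cycle lemma, a finite sequence with average at most $a_i/n$ has a cyclic shift all of whose initial segments have average at most $a_i/n$. The volume allowed for group $i$ is thus at least $1/\ell_i$ times that of a simplex of side $\ell_ia_i/n$. Stirling's formula gives
\[
\MM_n(\cE_g)\ge(n-1)!\prod_{i=1}^K\frac{(\ell_ia_i/n)^{\ell_i}}{\ell_i\cdot\ell_i!}=\e^{o(n)}\prod_{i=1}^Ka_i^{\ell_i}=\e^{nV+o(n)} .
\]

\emph{Upper bound.} On $\cE_g$ there is a single block at time $t_K$, so all the points lie in $[0,t_K]$. Hence $\MM_n(\cE_g)$ is $t_K^{n-1}$ times the probability of $\cE_g$ when $\xi_1,\dots,\xi_{n-1}$ are the order statistics of independent uniform points in $[0,t_K]$. Let $\mu_n$ be the empirical measure of these $n-1$ points.

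Fix $\delta\in(0,1)$ and an integer $r$ with $r^{-1/2}<\delta m_1$. Let $\mathcal K$ be the set of probability measures $\mu$ on $[0,t_K]$ such that, for each $1\le i\le K$, some union $U_i$ of $r$ closed intervals satisfies
\begin{equation}\label{eq:K}
\mu(U_i)\ge(1-\delta)m_i\qquad\text{and}\qquad\Leb(U_i)\le t_i\,\mu(U_i).
\end{equation}
The intervals may overlap or be single points. The set $\mathcal K$ is weakly closed. Indeed, along a convergent sequence of measures we may assume that the endpoints of the intervals converge. Then $\Leb(U_i)$ converges, and the mass of the limit set under the limit measure is at least the upper limit of the masses.

We claim that $\mu_n\in\mathcal K$ on $\cE_g$ for large $n$. Let $\beta n$ be the number of points in the $r$ largest blocks at time $t_i$. Every other block has at most $n/r$ points, so $m_i^2\le\beta^2+1/r$ and $\beta\ge m_i-r^{-1/2}$. Let $U_i$ be the union of the convex hulls of these largest blocks. Then $\Leb(U_i)\le t_i(\beta-1/n)$ and $\mu_n(U_i)\ge\beta-1/n$, which proves the claim.

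Sanov's theorem \cite[Theorem 6.2.10]{DZ} now gives
\[
\limsup_{n\to\infty}\frac1n\log\MM_n(\cE_g)\le\sup\Big\{-\int\rho\log\rho\ :\ \mu\in\mathcal K\text{ has density }\rho\Big\}.
\]
Take such a $\mu$. Let $Y'$ be the non-decreasing quantile function of $1/\rho$ under $\mu$, and let $Y(m)=\int_0^mY'$. Then $Y$ is convex and strictly increasing, and
\[
-\int\rho\log\rho=\int_0^1\log Y',\qquad \Leb(U)\ge\int_U\frac{\mathrm d\mu}\rho\ge Y(\mu(U))\quad\text{for every Borel set }U .
\]
In particular $Y(1)\le t_K$. Since $Y(m)/m$ is non-decreasing, \eqref{eq:K} implies $Y((1-\delta)m_i)\le(1-\delta)m_it_i$. So the numbers $y_i=Y((1-\delta)m_i)/(1-\delta)$ are admissible in \eqref{eq:V}. Apply Jensen's inequality on each interval $[(1-\delta)m_{i-1},(1-\delta)m_i]$ and on $[1-\delta,1]$ to get
\[
\int_0^1\log Y'\le(1-\delta)V+\delta\log(t_K/\delta).
\]
Letting $\delta\downarrow0$ completes the proof.
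\end{proof}

By \eqref{eq:timechange}, a tilt by a continuous function $f$ only moves the jump times of the staircase. Hence
\begin{equation}\label{eq:Psi}
\lim_{n\to\infty}\frac1n\log\int_{\cE_g}\e^{\sum_jf(T_j)}\dd\MM_n=\Psi_g(f):=V_m\big(\tau_f(t_1),\dots,\tau_f(t_K)\big).
\end{equation}

\subsection{The large deviations of the empirical measure}

Theorem \ref{thm:measure} follows from two lemmas, whose proofs are postponed to Section \ref{sec:lemmas}.

\begin{lemma}[Large deviations above a staircase]\label{lem:restricted}
For every staircase $g$, the finite measures
\[
\e^{-n\cH(g)}\,\MM_n\big(\cE_g\cap\{\nu_n\in\cdot\,\}\big)
\]
satisfy the large deviation upper and lower bounds in $\cP$, with speed $n$ and function $\cI(\cdot,g)$.
\end{lemma}

\begin{lemma}[Regularity of the rate function]\label{lem:regular}
\leavevmode
\begin{itemize}
\item[(i)] The function $\nu\mapsto\cI(\nu)$ is lower semicontinuous on $\cP$.
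\item[(ii)] If $\cI(\nu,g)<\infty$, there are staircases $g_j$ and measures $\nu^{(j)}\to\nu$, whose means converge to that of $\nu$, such that $\limsup_j\cI(\nu^{(j)},g_j)\le\cI(\nu,g)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
The rate function is good by Lemma \ref{lem:regular}(i), since $\cP$ is compact.

Let $O\subset\cP$ be open and let $g$ be a staircase. On $\cE_g$ we have $H_n\le n\cH(g)$. So \eqref{eq:density} and Lemma \ref{lem:restricted} give
\[
\liminf_{n\to\infty}\frac1n\log\PP(\nu_n\in O)\ge-\inf_{\nu\in O}\cI(\nu,g).
\]
The lower bound now follows from Lemma \ref{lem:regular}(ii).

Let $\Gamma\subset\cP$ be closed. Let $\Gamma^\delta$ be its closed $\delta$-neighbourhood in the Prokhorov metric, which is dominated by the total variation distance. Fix a positive integer $A$. Let $B$ be the event that $N_A\le\delta(n-1)$ and that the image of $\nu_n$ under $t\mapsto t\wedge A$ lies in $\Gamma^\delta$. Then $B\in\mathcal F_A$ and
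\[
\{\nu_n\in\Gamma,\ N_A\le\delta(n-1)\}\subset B\subset\{\nu_n\in\Gamma^{2\delta}\}.
\]
By Lemma \ref{lem:late}(i) and (ii),
\begin{equation}\label{eq:cut}
\PP(\nu_n\in\Gamma)\le2^n\e^{-A\delta(n-1)/2}+\e^{\delta n}\,\PP\big(\nu_n\in\Gamma^{2\delta},\ T_{n-1}\le A+1\big).
\end{equation}
Fix a positive integer $L$ and let $n>L^2$. On the event $\{T_{n-1}\le A+1\}$, the function
\[
g(t)=L^{-1}\Big\lfloor L\,Q_n\big(\lfloor Lt\rfloor/L\big)^{1/2}\Big\rfloor
\]
is a staircase. It belongs to a finite family which depends only on $A$ and $L$. For this $g$, the event $\cE_g$ holds and $H_n\ge n\cH(g)-n(A+2)/L$. Summing over the family and using \eqref{eq:density} and Lemma \ref{lem:restricted}, we get
\[
\limsup_{n\to\infty}\frac1n\log\PP\big(\nu_n\in\Gamma^{2\delta},\ T_{n-1}\le A+1\big)\le\frac{A+2}L-\inf_{\Gamma^{2\delta}}\cI .
\]
Insert this in \eqref{eq:cut}. Let $L\to\infty$, then $A\to\infty$, and then $\delta\downarrow0$. By compactness and lower semicontinuity, $\inf_{\Gamma^{2\delta}}\cI$ tends to $\inf_\Gamma\cI$. This is the upper bound.
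\end{proof}

\subsection{Proof of Lemmas \ref{lem:restricted} and \ref{lem:regular}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:restricted}]
We use \cite[Corollary 4.6.14]{DZ}. It concerns an exponentially tight sequence of laws on a locally convex space. If the limiting logarithmic moment generating function is finite and Gateaux differentiable, then the large deviation principle holds, and the rate function is its Legendre transform.

On $\cE_g$, the measure $\nu_n$ lies in the compact set of probability measures on $[0,t_K]$. The functional $\Psi_g$ in \eqref{eq:Psi} is finite and Gateaux differentiable on $C[0,t_K]$ by Lemma \ref{lem:dual}. Apply the corollary after dividing by $\MM_n(\cE_g)$. It follows that the measures $\MM_n(\cE_g\cap\{\nu_n\in\cdot\,\})$ satisfy both bounds with the function
\[
\Psi_g^*(\nu)=\sup_{f\in C[0,t_K]}\Big\{\int f\dd\nu-\Psi_g(f)\Big\}.
\]
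It remains to show that $\Psi_g^*(\nu)=\cI(\nu,g)-\cH(g)$ for every probability measure $\nu$ on $[0,t_K]$.

For $p$ as in \eqref{eq:dual}, put
\[
\lambda_i=\sum_{j\ge i}m_j(p_j-p_{j+1})=m_ip_i+\sum_{j>i}\Delta m_j\,p_j ,
\]
and let $\lambda$ be the function equal to $\lambda_i$ on $(t_{i-1},t_i]$. Then \eqref{eq:dual} reads
\[
-\Psi_g(f)=\max_p\Big\{\sum_i\Delta m_i\log p_i+1-\int_0^{t_K}\lambda\,\e^f\dd t\Big\}.
\]
Take the supremum over $f$ first. By the variational formula for relative entropy \cite[Lemma 6.2.13]{DZ}, the supremum of $\int f\dd\nu+1-\int\lambda\e^f\dd t$ is $\int\kappa'\log(\kappa'/\lambda)\dd t$ if $\nu$ has a density, and is infinite otherwise. In the first case, with $\kappa_i=\kappa(t_i)$,
\[
\Psi_g^*(\nu)=\int\kappa'\log\kappa'\dd t+\sup_pD(p),\qquad D(p)=\sum_{i=1}^K\big(\Delta m_i\log p_i-\Delta\kappa_i\log\lambda_i\big).
\]

To compute the last supremum, set $z_i=\lambda_i/p_i$. Then $z_K=1$ and, for $i<K$,
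\[
z_i>m_i,\qquad(z_i-m_i)\,p_i=(z_{i+1}-m_i)\,p_{i+1}.
\]
So the admissible $p$, up to a positive factor, correspond exactly to the sequences $z_1\le\dots\le z_K=1$ with $z_i>m_i$ for $i<K$. Summation by parts gives
\begin{align*}
D(p)&=\sum_{i<K}\Big(m_i\log\frac{p_i}{p_{i+1}}-\kappa_i\log\frac{\lambda_i}{\lambda_{i+1}}\Big)\\
&=\sum_{i<K}\Big((m_i-\kappa_i)\log\frac{z_{i+1}-m_i}{z_i-m_i}+\kappa_i\log\frac{z_{i+1}}{z_i}\Big)
=\sum_{i<K}\int_{z_i}^{z_{i+1}}\frac{m_i(z-\kappa_i)}{z-m_i}\,\frac{\mathrm dz}z .
\end{align*}
If $g\le\kappa$ fails, then $\kappa_i<m_i$ for some $i<K$. Taking $z_{i+1}=1$ and $z_1=\dots=z_i\downarrow m_i$ shows that $\sup D=\infty$, as required.

Suppose now that $g\le\kappa$. Let $u_0=0$. For $1\le i<K$, let $u_i(z)=m_i(z-\kappa_i)/(z-m_i)$ if $z>\kappa_i$, and $u_i(z)=0$ otherwise. Since $g$ is a staircase and $\kappa$ is non-decreasing,
\[
R(\nu,g)=\int_0^1\max_{0\le i<K}u_i(z)\,\frac{\mathrm dz}z\ \ge\ \sup_pD(p).
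\]
For the reverse inequality, we claim that if $i<j$ and $u_j(z)>u_i(z)$, then this remains true for all larger $z$. This is clear for $i=0$. Otherwise $z>\kappa_j\ge\kappa_i$, and in this range $u_j-u_i$ has the sign of
\[
m_j(z-\kappa_j)(z-m_i)-m_i(z-\kappa_i)(z-m_j).
\]
This polynomial is convex in $z$ and non-positive at $z=\kappa_j$, which proves the claim.

Hence the smallest index $i(z)$ which maximizes $u_i(z)$ is non-decreasing in $z$. Let $z_i=\inf\{z\in(0,1):i(z)\ge i\}$, with $\inf\emptyset=1$. Then $z_i\ge\kappa_i\ge m_i$, and for this sequence the last sum of integrals equals $R(\nu,g)$. To make the constraints $z_i>m_i$ strict, replace $z_i$ by $(z_i+\delta)\wedge1$. The error vanishes as $\delta\downarrow0$, because $0\le u_i(z)\le z$. Thus $\sup D=R(\nu,g)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
(i) Suppose that $\nu^{(j)}\to\nu$ and that $\cI(\nu^{(j)},g_j)$ converges to a finite limit. We must show that this limit is at least $\cI(\nu)$. Let $\kappa^{(j)}$ be the distribution function of $\nu^{(j)}$. The mean of $\nu^{(j)}$ is $\int(1-\kappa^{(j)})\le2\cH(g_j)$. The exponential law maximizes entropy for a given mean, and $R\ge0$, so
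\[
\cI(\nu^{(j)},g_j)\ge\cH(g_j)-1-\log\big(2\cH(g_j)\big).
\]
Therefore the numbers $\cH(g_j)$ and the means are bounded, and $\nu$ has a finite mean. By Helly's theorem we may assume that $g_j$ converges to a non-decreasing right-continuous function $g\le\kappa$ at the continuity points of $g$.

We treat the three terms of $\cI$ in turn. The first one is the relative entropy of $\nu^{(j)}$ with respect to $(1+t)^{-2}\dd t$, minus $2\int\log(1+t)\dd\nu^{(j)}$. The relative entropy is lower semicontinuous, and the integral converges because the means are bounded. So the first term is lower semicontinuous along our sequence. In particular $\nu$ has a density, and $\kappa^{(j)}\to\kappa$ pointwise. Fatou's lemma applies to $\cH$. It also applies to $R$, since the supremum in the definition of $R(\nu,g)$ may be restricted to the continuity points of $g$. Hence $\cI(\nu,g)\le\lim_j\cI(\nu^{(j)},g_j)$.

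(ii) Let $\nu^{(j)}$ agree with $\nu$ on $[0,j]$, and spread the remaining mass uniformly on $[j,j+1]$. These measures converge to $\nu$, and their means and entropies converge to those of $\nu$. For $t<j+1$ put $\underline t=(\lfloor jt\rfloor/j)\wedge j$ and $g_j(t)=g(\underline t)$. For $t\ge j+1$ put $g_j(t)=1$. This is a staircase because $g(0)\le\kappa(0)=0$. For $t<j+1$ we have $\kappa^{(j)}(t)\ge\kappa(\underline t)$, and for $t\ge j+1$ we have $\kappa^{(j)}(t)=1$. Hence $g_j\le\kappa^{(j)}$ and $R(\nu^{(j)},g_j)\le R(\nu,g)$. Finally $\cH(g_j)\le\cH(g)+1/j+1-g(j)^2$, and $g(j)\to1$ since $\cH(g)<\infty$.
\end{proof}

\section{The total weight}\label{sec:weight}

\subsection{The exponential moments}

Let $\cT$ be the set of non-decreasing, locally Lipschitz, integrable functions $c:[0,1)\to(0,\infty)$. Such a \emph{profile} plays the role of the inverse of $g$. Since $(1-m)c(m)\le\int_m^1c$, every profile satisfies
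\begin{equation}\label{eq:boundary}
(1-m)\,c(m)\to0\qquad\text{as }m\uparrow1 .
\end{equation}
Let $f$ be continuous on $[0,\infty)$ with at most linear growth. For $c\in\cT$ define
\[
y(m)=m\,\tau_f(c(m)),\qquad J_f(c)=\int_0^1\big[\log y'(m)-m\,c(m)\big]\dd m .
\]
Here $y'=\tau_f(c)+m\e^{f(c)}c'\ge\tau_f(c(0))>0$, so $J_f(c)$ is well defined in $(-\infty,\infty]$. Also put
\[
S(f)=\sup\Big\{\int f\dd\nu-\cI(\nu):\ \cI(\nu)<\infty\Big\}.
\]

\begin{lemma}[Reduction to profiles]\label{lem:profiles}
$\displaystyle S(f)=\sup_{g\text{ staircase}}\{\Psi_g(f)-\cH(g)\}=\sup_{c\in\cT}J_f(c)$.
\end{lemma}

\begin{proof}
For a staircase $g$, Lemma \ref{lem:restricted}, Varadhan's lemma \cite[Theorem 4.3.1]{DZ} and \eqref{eq:Psi} give
\[
\sup_\nu\Big\{\int f\dd\nu-\cI(\nu,g)\Big\}=\Psi_g(f)-\cH(g).
\]
The first equality then follows from Lemma \ref{lem:regular}(ii), because convergence of the means implies $\int f\dd\nu^{(j)}\to\int f\dd\nu$.

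For the second equality, note that $\cH(g)=\frac12\sum_it_i(m_i^2-m_{i-1}^2)$. Given $g$, let $Y$ be the convex piecewise linear interpolation of the maximizer in \eqref{eq:V} for $s_i=\tau_f(t_i)$. Then $c(m)=\tau_f^{-1}(Y(m)/m)$ is a profile, and $c\le t_i$ on $(m_{i-1},m_i)$. Hence $J_f(c)\ge\Psi_g(f)-\cH(g)$.

Conversely, let $c\in\cT$. As $m_*\uparrow1$, the lower limit of $J_f(c(\cdot\wedge m_*))$ is at least $J_f(c)$, because $\log y'$ is bounded below. So we may assume that $c$ is Lipschitz on $[0,1]$. Take the staircase with $m_i=i/K$ and $t_i=c(m_i)+m_i/K$ for $1\le i\le K$. The values $y(m_i)$ are admissible in \eqref{eq:V} for $s_i=\tau_f(t_i)$, so $\Psi_g(f)\ge\int_0^1\log y'$ by Jensen's inequality. Finally $\cH(g)\to\int_0^1mc(m)\dd m$ as $K\to\infty$.
\end{proof}

For $f(t)=\theta t$ we write $\tau_\theta$ and $J_\theta$, so that $\tau_\theta(t)=(\e^{\theta t}-1)/\theta$. In this section we \emph{define} $\Lambda(\theta)$ to be $S(f)$ for this $f$, and we identify it with the integral in \eqref{eq:Lambda} in Section \ref{sec:rate}. By the definition of $S$, the function $\Lambda$ is convex and non-decreasing.

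\begin{lemma}[Behaviour at the endpoints]\label{lem:ends}
We have $\Lambda(\theta)\uparrow\frac12+\log2$ as $\theta\uparrow\frac12$, and $\Lambda(\theta)=-\log|\theta|+o(1)$ as $\theta\to-\infty$.
\end{lemma}

\begin{proof}
For $\theta\le1/2$ and $c\in\cT$ we have $y'\le\e^{c/2}(2+mc')$. By concavity of the logarithm,
\[
\log(2+mc')\le\log\frac2{1-m}-m+\frac{m(1-m)}2\,c' .
\]
Therefore
\[
\log y'-mc\le\log\frac2{1-m}-m+\Big(\frac{m(1-m)}2\,c\Big)' .
\]
Integrating and using \eqref{eq:boundary} gives $J_\theta(c)\le\frac12+\log2$. For $c(m)=A-2\log(1-m)$ the concavity bound is an equality, and at $\theta=1/2$ we have $y'\ge(1-\e^{-A/2})\e^{c/2}(2+mc')$. Since $J_\theta(c)\uparrow J_{1/2}(c)$ as $\theta\uparrow1/2$, the first claim follows by letting $A\to\infty$.

For $\theta<0$ we have $y\le1/|\theta|$, so $\Lambda(\theta)\le-\log|\theta|$ by Jensen's inequality. The constant profile $c=|\theta|^{-1/2}$ gives the matching lower bound.
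\end{proof}

Thus $\Lambda$ is finite on $(-\infty,1/2)$, and hence continuous there.

\begin{proposition}\label{prop:mgf}
For every $\theta<1/2$, the sequence $\Lambda_n(\theta)=\frac1n\log\EE\,\e^{\theta nW_n}$ converges to $\Lambda(\theta)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:measure} and Varadhan's lemma, for all real $\theta$ and all $A>0$,
\[
\lim_{n\to\infty}\frac1n\log\EE\,\e^{\theta\sum_j(T_j\wedge A)}=S_A(\theta):=\max_{\nu\in\cP}\Big\{\theta\int(t\wedge A)\dd\nu-\cI(\nu)\Big\}.
\]
Moreover $S_A(\theta)\to\Lambda(\theta)$ as $A\to\infty$. For $\theta\ge0$ this is an exchange of two suprema. For $\theta<0$ it holds because the maxima of a decreasing family of upper semicontinuous functions on a compact space converge to the maximum of the limit.

Let $0\le\theta<1/2$. The first inequality in \eqref{eq:sandwich} gives $\liminf_n\Lambda_n(\theta)\ge S_A(\theta)$ for every $A$. Put $\theta_A=\theta-A^{-1}\log(1-2\theta)$. By Lemma \ref{lem:late}(iii) and the bound $AN_A\le\sum_j(T_j\wedge A)$,
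\[
\EE\,\e^{\theta nW_n}\le\EE\Big[\e^{\theta\sum_j(T_j\wedge A)}(1-2\theta)^{-N_A}\Big]\le\EE\,\e^{\theta_A\sum_j(T_j\wedge A)} .
\]
So $\limsup_n\Lambda_n(\theta)\le S_A(\theta_A)\le\Lambda(\theta_A)$. Let $A\to\infty$ and use the continuity of $\Lambda$.

Let $\theta<0$. The first inequality in \eqref{eq:sandwich} now gives $\limsup_n\Lambda_n(\theta)\le S_A(\theta)$ for every $A$. The second one and \eqref{eq:density} give, for every staircase $g$,
\[
\EE\,\e^{\theta nW_n}\ge\e^{-n\cH(g)}\int_{\cE_g}\e^{\theta\sum_jT_j}\dd\MM_n .
\]
By \eqref{eq:Psi} and Lemma \ref{lem:profiles}, $\liminf_n\Lambda_n(\theta)\ge\Lambda(\theta)$.
\end{proof}

\subsection{The rate function}\label{sec:rate}

It remains to solve the variational problem, and to exclude a corner in the graph of $\Lambda$.

\begin{lemma}[The optimal profile]\label{lem:optimal}
\leavevmode
\begin{itemize}
\item[(i)] For every $\theta<1/2$, the boundary value problem of Theorem \ref{thm:weight} has a unique solution $y$. The function $c_\theta(m)=\tau_\theta^{-1}(y(m)/m)$ is the unique maximizer of $J_\theta$ in $\cT$.
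\item[(ii)] The function $\Lambda$ is continuously differentiable on $(-\infty,1/2)$. Its derivative is positive, equals $\zeta(3)$ at $0$, and tends to infinity as $\theta\uparrow1/2$.
\end{itemize}
\end{lemma}

We prove this lemma in Section \ref{sec:optimal}, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Formula \eqref{eq:Lambda} follows from Proposition \ref{prop:mgf} and Lemmas \ref{lem:profiles} and \ref{lem:optimal}(i). By Lemma \ref{lem:ends} and convexity, $\Lambda'(\theta)\to0$ as $\theta\to-\infty$. So every $x>0$ equals $\Lambda'(\theta)$ for some $\theta<1/2$, and then $I(x)=\theta x-\Lambda(\theta)<\infty$. For $x\le0$ we have $I(x)=\infty$, since $\Lambda(\theta)\to-\infty$ as $\theta\to-\infty$. If $I$ were affine on an interval of $(0,\infty)$, all the points of this interval would be subgradients of $\Lambda$ at one $\theta<1/2$. Hence $I$ is strictly convex on $(0,\infty)$. As $\Lambda(0)=0$, its only zero is $\Lambda'(0)=\zeta(3)$.

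The large deviation principle follows by the G\"artner--Ellis argument. Fix $x=\Lambda'(\theta)$. Markov's inequality for $\e^{\theta nW_n}$ bounds $\PP(W_n\ge x)$ by $\e^{-nI(x)+o(n)}$ if $x>\zeta(3)$, and it bounds $\PP(W_n\le x)$ in the same way if $x<\zeta(3)$. Since $I$ is monotone on each side of $\zeta(3)$, this gives the upper bound for closed sets. Now tilt $\PP$ by $\e^{\theta nW_n}$. Near the origin, the limiting logarithmic moment generating function of $W_n$ becomes $\Lambda(\theta+\cdot)-\Lambda(\theta)$, which has derivative $x$ at $0$. So $W_n\to x$ in probability under the tilted laws. Undoing the tilt gives
\[
\liminf_{n\to\infty}\frac1n\log\PP(|W_n-x|<\delta)\ge-I(x)-|\theta|\delta
\]
for every $\delta>0$, which is the lower bound for open sets.

We turn to \eqref{eq:ends}, still writing $x=\Lambda'(\theta)$. As $x\to\infty$ we have $\theta\uparrow1/2$, and
\[
-\tfrac12-\log2\le I(x)-\tfrac x2=(\theta-\tfrac12)x-\Lambda(\theta)\le-\Lambda(\theta).
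\]
The first inequality comes from letting the parameter tend to $1/2$ in the definition of $I$, and the right-hand side converges to the left-hand side by Lemma \ref{lem:ends}. As $x\downarrow0$ we have $\theta\to-\infty$, so
\[
I(x)=\theta x+\log|\theta|+o(1)\le\log(1/x)-1+o(1).
\]
Taking the parameter $-1/x$ in the definition of $I$ gives the reverse bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:optimal}}\label{sec:optimal}

\emph{Step 1: the initial value problem.} Fix a real $\theta$ and $a>0$ with $1+\theta a>0$, and consider \eqref{eq:ode} with $y'(0)=a$. Put
\[
p=1/y',\qquad\sigma=1+\theta y/m,\qquad q=m\sigma p .
\]
The equation says that $p'=-1/\sigma$, that is,
\[
p(m)=\frac1a-\int_0^m\Big(1+\theta\int_0^1\frac{\mathrm dv}{p(uv)}\Big)^{-1}\dd u .
\]
On a short interval, the right-hand side is a contraction in the uniform norm near the constant $1/a$. So there is a unique local solution, and it depends continuously on $(\theta,a)$. For $m>0$ the equation is equivalent to the system
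\begin{equation}\label{eq:system}
p'=-mp/q,\qquad q'=p+\theta-m .
\end{equation}
The solution can be continued, with $0<p\le1/a$, as long as $q>0$. We have $q(0)=0$, $q'(0)=\theta+1/a>0$ and $q''<-1$. Hence the solution exists on a maximal interval $[0,M)$, with $M\le2(\theta+1/a)$ and $q(M-)=0$. Since $q''<-1$ and $q'$ is bounded, for some constant $C$,
\begin{equation}\label{eq:q}
\tfrac12m(M-m)\le q(m)\le C(M-m).
\end{equation}
By \eqref{eq:system} and the upper bound in \eqref{eq:q}, $p(M-)=0$. Thus $y'$ blows up exactly at $M$. Moreover $0=q(M-)=\int_0^Mp+\theta M-M^2/2$, so
\begin{equation}\label{eq:M}
2\theta<M\le2(\theta+1/a).
\end{equation}
The number $M$ is continuous in $(\theta,a)$. Indeed, take $m_*<M$ close to $M$, so that $q'(m_*)<0$. For nearby parameters the solution exists on $[0,m_*]$ and varies continuously there. By concavity, the zero of $q$ then lies between $m_*$ and $m_*+q(m_*)/|q'(m_*)|$. For the original parameters, the length of this interval tends to $0$ as $m_*\uparrow M$.

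\medskip
\emph{Step 2: existence.} If $y$ is the solution with parameters $(\theta,a)$, then $m\mapsto y(\ell m)$ is the solution with parameters $(\theta/\ell,\ell a)$, for every $\ell>0$. The product $b=\theta a\in(-1,\infty)$ is unchanged. Let $M(b)$ be the blow-up point for the parameters $(b,1)$. The solutions which blow up at $1$ are then exactly those with
\[
\theta=\theta(b):=b/M(b),\qquad a=M(b),\qquad b>-1 .
\]
By \eqref{eq:M}, $2b<M(b)\le2(1+b)$. So the continuous function $\theta(b)$ is smaller than $1/2$, tends to $1/2$ as $b\to\infty$, and tends to $-\infty$ as $b\downarrow-1$. Hence the boundary value problem has a solution for every $\theta<1/2$.

Let $y$ be any such solution, and let $c(m)=\tau_\theta^{-1}(y(m)/m)$, so that $\sigma=\e^{\theta c}$. Since $y$ is convex and $y''$ is bounded near $0$, the function $c$ is positive, non-decreasing and locally Lipschitz on $[0,1)$. By \eqref{eq:q},
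\[
c'=\frac{y'-y/m}{m\sigma}\le\frac1q\le\frac2{m(1-m)} .
\]
Consequently
\begin{equation}\label{eq:domination}
c(m)\le c(1/2)-2\log(1-m)\qquad\text{for }0\le m<1,
\end{equation}
and $c\in\cT$.

\medskip
\emph{Step 3: optimality and uniqueness.} Let $\tilde c\in\cT$ and $\tilde y=m\tau_\theta(\tilde c)$. We compare the integrands of $J_\theta(\tilde c)$ and $J_\theta(c)$. The functional is concave in $y$ when $\theta\le0$, and concave in $c$ when $\theta>0$.

Suppose that $\theta\le0$, and put $h=\tilde y-y$. The function $\tau_\theta^{-1}$ is convex, with derivative $1/\sigma$ at $y/m$. Therefore
\[
(\log\tilde y'-m\tilde c)-(\log y'-mc)\le ph'-h/\sigma=(ph)' .
\]
The function $ph$ vanishes at $0$ and tends to $0$ at $1$. For $\theta<0$ this is because $h$ is bounded, and for $\theta=0$ it follows from $p=1-m$ and \eqref{eq:boundary}. So $J_\theta(\tilde c)\le J_\theta(c)$. Equality forces $h'=0$ almost everywhere, that is, $\tilde c=c$.

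Suppose that $\theta>0$, and put $h=\tilde c-c$. The function $\omega(t)=(1-\e^{-\theta t})/\theta$ is strictly concave, and
\[
\log y'-mc=(\theta-m)c+\log\big(\omega(c)+mc'\big),
\]
with the same identity for $\tilde c$. We have $\omega(c)+mc'=1/(\sigma p)$ and $\omega'(c)=1/\sigma$. Hence, by \eqref{eq:system},
\[
(\log\tilde y'-m\tilde c)-(\log y'-mc)\le(\theta-m)h+\sigma p\,(h/\sigma+mh')=(qh)' .
\]
The function $qh$ vanishes at $0$, and tends to $0$ at $1$ by \eqref{eq:q} and \eqref{eq:boundary}. So $J_\theta(\tilde c)\le J_\theta(c)$ again, and equality forces $h=0$ by the strict concavity of $\omega$.

Thus every solution of the boundary value problem yields the unique maximizer of $J_\theta$. The solution is therefore unique, which proves (i). It also follows that $b\mapsto\theta(b)$ is injective, and hence is an increasing homeomorphism from $(-1,\infty)$ onto $(-\infty,1/2)$. In particular $c_\theta(m)$ and $c_\theta'(m)$ are continuous in $\theta$ for each $m\in(0,1)$.

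\medskip
\emph{Step 4: differentiability.} Fix $\theta$, write $c=c_\theta$, and define measures on $[0,\infty)$ by
\[
\pi_m=\Leb|_{[0,c(m)]}+m\,c'(m)\,\delta_{c(m)} .
\]
For every $\tilde\theta<1/2$,
\[
J_{\tilde\theta}(c)=\int_0^1\Big[\log\int\e^{\tilde\theta t}\,\pi_m(\mathrm dt)-m\,c(m)\Big]\dd m .
\]
Let $x_\theta(m)\in(0,c(m)]$ be the mean of the probability measure proportional to $\e^{\theta t}\pi_m(\mathrm dt)$, and let $x(\theta)=\int_0^1x_\theta(m)\dd m$. By Jensen's inequality,
\[
\Lambda(\tilde\theta)\ge J_{\tilde\theta}(c)\ge\Lambda(\theta)+(\tilde\theta-\theta)\,x(\theta).
\]
So $x(\theta)$ is a subgradient of $\Lambda$ at $\theta$. It is continuous in $\theta$ by Step 3, \eqref{eq:domination} and dominated convergence. A convex function with a continuous choice of subgradients is continuously differentiable. Hence $\Lambda'=x>0$.

For $\theta=0$ we have $c(m)=-m^{-1}\log(1-m)$, and $\pi_m$ has mass $1/(1-m)$. So $x_0(m)=(1-m)(mc^2/2)'$, and an integration by parts gives
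\[
\Lambda'(0)=\frac12\int_0^1\frac{\log^2(1-m)}m\dd m=\zeta(3).
\]
For $\theta>0$ we have $x_\theta(m)\ge c(m)/2\ge c(0)/2=\log(1+b)/(2\theta)$. As $\theta\uparrow1/2$ we have $b\to\infty$, and so $\Lambda'(\theta)\to\infty$. This proves (ii). \qed

\appendix

\section{Proof of Lemma \ref{lem:dual}}\label{app}

The admissible set in \eqref{eq:V} is non-empty and bounded, and the objective tends to $-\infty$ when some $\Delta y_i$ tends to $0$. So a maximizer $y^*$ exists. Put $p_i^*=\Delta m_i/\Delta y_i^*$ and $p^*_{K+1}=0$. The partial derivative of the objective in $y_i$ at $y^*$ is $p_i^*-p_{i+1}^*$. It is non-negative, because $y_i$ can be decreased slightly, and it vanishes unless $y_i^*=m_is_i$. In particular the slopes $1/p_i^*$ are non-decreasing.

For any admissible $y$ and any $p$ as in \eqref{eq:dual}, the inequality $\log a\le p_ia-\log p_i-1$ and a summation by parts give
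\[
\sum_i\Delta m_i\log\frac{\Delta y_i}{\Delta m_i}+\sum_i\Delta m_i\log p_i+1\le\sum_i(p_i-p_{i+1})\,y_i\le\sum_i(p_i-p_{i+1})\,m_is_i .
\]
Both inequalities are equalities for $(y^*,p^*)$. This proves \eqref{eq:dual}.

The function minimized in \eqref{eq:dual} is affine in $s$ and strictly convex in $p$. It tends to infinity when $p_1\to\infty$ or $p_K\to0$, locally uniformly in $s$. Its minimizer $p^*$ is therefore unique and continuous in $s$. Hence the concave function $V_m$ has the continuous choice of supergradients $\big(m_i(p_i^*-p_{i+1}^*)\big)_i$, and so it is differentiable. \qed

\end{document}
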